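\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Critical Slowing Down Lags Behind a Fold Bifurcation\\ for Any Dissipation and Any Sweep Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of arbitrary dimension with one quadratic nonlinearity, driven through a fold by a linearly growing parameter that enters together with that nonlinearity. Assuming only that the equilibrium branch is stable up to the fold, we prove that critical slowing down occurs strictly after the bifurcation, whatever the dissipation and the sweep rate. The delay lies between $0.5$ and $1.71$ times a value obtained from one integral of the linear response, and these constants are the same for all systems. A slow variable of relaxation rate $\gamma$, coupled to a fold swept at speed $b$, produces a shift proportional to $\sqrt{b/\gamma}$. In a system with inertia, reversing the sweep at the moment of critical slowing down cannot prevent the transition.
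\end{abstract}

\maketitle

Abrupt transitions in ecosystems, in the climate and in engineered structures are often modeled as bifurcations. Many methods for anticipating them rest on critical slowing down (CSD), the vanishing of the rate at which a system recovers from a perturbation~\cite{Scheffer}. At fixed parameters this rate vanishes exactly at the bifurcation. When a parameter drifts, the state is no longer an equilibrium and the two events can separate.

Marconi \emph{et al.}~\cite{Marconi20} showed this for a two-variable laser model with a transcritical bifurcation. If the pump is swept at speed $b$ and the population inversion relaxes at rate $\gamma$, CSD is displaced past threshold by about $b/\gamma$. The effect was later measured by kicking the cavity losses~\cite{Marconi24}. Reference~\cite{Marconi20} attributed it to a fast sweep combined with low dissipation, and left other bifurcations open.

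The fold is the generic way in which an equilibrium disappears, and its delayed passage is well understood in limiting cases. For a fixed dissipative system and $b\to0$ it is governed by the Airy function~\cite{Haberman,Krupa}, which also solves the one-variable model at any $b$~\cite{Li}. Without friction one obtains the first Painlev\'e equation~\cite{Haberman,Joshi}, and Ref.~\cite{Liu} studies both regimes in elastic snap-through. Other work shows how extra dimensions can mask statistical indicators of a fold~\cite{Morr,Ditlevsen}. We know of no result that locates CSD at a finite sweep rate in the presence of arbitrarily many hidden variables. The difficulty is that such variables can oscillate, so trajectories cannot be ordered as they are in one dimension.

Here we determine the sign of the delay, and its size up to universal constants, for the fold normal form with an arbitrary linear part. We use no small parameter. Complete proofs are given in the Supplementary Material.

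Consider the system
\begin{equation}
\dot X=LX+B\,(x^2+A),\qquad x=CX,
\label{eq:model}
\end{equation}
where $X$ is a real vector of any dimension, $L$ is a matrix, $B$ a column and $C$ a row. The control parameter is $A=bt$ with $b>0$. We define
\begin{gather}
d(p)=\det(p-L),\quad n(p)=C\,\mathrm{adj}(p-L)B,\nonumber\\
P(p)=d(p)/n(p).
\end{gather}
The Jacobian $J(x)=L+2xBC$ has characteristic polynomial $d-2xn$, and the linear response function at an equilibrium is $1/[P(p)-2x]$. There is a fold at $A=0$ when $d(0)=0\neq n(0)$, and the equilibria then have $x=\pm\sqrt{-A}$. Our only further assumption is that the lower branch is not unstable:

\smallskip
\noindent(S) \emph{For every $x<0$, $J(x)$ has no eigenvalue with positive real part.}
\smallskip

Two simple members of this class are the inertial model
\begin{equation}
m\ddot x+\gamma\dot x=x^2+A,\qquad P=mp^2+\gamma p,
\label{eq:inertial}
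\end{equation}
with $m,\gamma\ge0$ not both zero, and a fold coupled to a slow variable,
\begin{gather}
\dot x=x^2+A-\kappa(x-y),\qquad \dot y=\gamma(x-y),\nonumber\\
P=p+\kappa p/(p+\gamma),\qquad \kappa,\gamma>0.
\label{eq:slow}
\end{gather}

As in Ref.~\cite{Marconi20}, we place CSD where the Jacobian along the actual trajectory acquires a zero eigenvalue. This happens exactly at $x=0$. We call that time $t_c$ and write $A_c=bt_c$.

The relevant trajectory is the one free of start-up transients. To define it, we let the system leave its equilibrium in the remote past under the smooth ramp $A=b(e^{\epsilon t}-1)/\epsilon$, and then take $\epsilon\to0$. We call the limit the tracking solution. For damped systems such as (\ref{eq:inertial}) and (\ref{eq:slow}) with $\gamma>0$, it is also approached exponentially fast by trajectories that start at rest far below the fold under the linear ramp.

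To state the result, let
\begin{equation}
\Phi(p)=\frac{1}{2\sqrt{\pi b}}\int_0^p\frac{P(u)}{u^{3/2}}\,du,
\label{eq:Phi}
\end{equation}
and let $T$ be the unique positive solution of
\begin{equation}
T=\Phi(1/T).
\label{eq:T}
\end{equation}

\textbf{Theorem.} \emph{Consider any system (\ref{eq:model}) with a fold at $A=0$ that satisfies (S), and any $b>0$.}

(i) \emph{The tracking solution exists on an interval $t<t_e$, where $0<t_e\le\infty$, and}
\begin{equation}
x(t)=\frac{\sqrt b}{2\sqrt\pi}\int_0^\infty\big[q(p)e^{pt}-1\big]\frac{dp}{p^{3/2}}
\label{eq:rep}
\end{equation}
\emph{with $0<q\le1$. All time derivatives of $x$ are positive. CSD occurs exactly once, at a time $t_c>0$.}

(ii) \emph{The delay obeys}
\begin{equation}
\tfrac12\,T<t_c<1.71\,T.
\label{eq:bounds}
\end{equation}
\emph{If $P$ is nondecreasing for $p>0$, then $t_c>T$, and this lower bound is optimal.}

(iii) \emph{If two such systems, possibly of different dimensions, have $P_1\le P_2$ for all $p>0$, then at equal $b$ the first reaches CSD no later than the second.}

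\smallskip
The reason behind the theorem is that an accelerating drive probes the system only at real positive $p$. Condition (S) forces $P(p)>0$ there, however oscillatory the impulse response may be. Expanding the trajectory in powers of $e^{\epsilon t}$ then gives positive coefficients, each smaller than its static counterpart. The function $q$ is the limit of their ratio, and $q\equiv1$ in Eq.~(\ref{eq:rep}) gives back the static branch $-\sqrt{-bt}$.

The recursion for these coefficients has the form met in the study of additive functionals of random binary trees~\cite{Fill,Delmas}, with $P$ as the cost attached to a subtree. Linear and quadratic costs are classically related to the Brownian excursion area and the Wiener index~\cite{Janson}. We borrow the standard calculation of the mean cost from that theory.

For the inertial model, Eq.~(\ref{eq:T}) reads
\begin{equation}
\sqrt{\pi b}\;T^{5/2}=\gamma T+m/3,
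\end{equation}
and $bT<A_c<1.71\,bT$ for all $m$, $\gamma$ and $b$. This contains the scalings $(\gamma b)^{2/3}$ and $m^{2/5}b^{4/5}$ found for snap-through~\cite{Liu}, and it controls the entire crossover between them. By (iii), adding mass or friction can only postpone CSD.

The two solvable limits provide a check. For $m=0$, the first zero of $\mathrm{Ai}'$ gives $t_c/T=1.0188\,\pi^{1/3}\approx1.49$. For $\gamma=0$, the tracking solution is the monotone (tritronqu\'ee) Painlev\'e transcendent. Its first zero, $-0.4999$ in the units of Ref.~\cite{Joshi}, gives $t_c/T\approx1.40$.

A different law appears for the model (\ref{eq:slow}) at low dissipation, $\gamma\ll\kappa$. In the window $\kappa^2\gamma\ll b\ll\kappa^6/\gamma^3$ our upper and lower estimates merge, and
\begin{equation}
A_c\simeq bT\simeq\frac{\kappa}{2}\sqrt{\frac{\pi b}{\gamma}}.
\label{eq:sqrt}
\end{equation}
As in the laser, the shift depends on the sweep only through $b/\gamma$. Here, however, halving it requires a sweep four times slower.

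The laser lag $b/\gamma$ has a separate origin: the pump acts through a slow variable. To include this effect, let the parameter enter through any vector $B_1$, so that $\dot X=LX+Bx^2+B_1A$, and put $n_1(p)=C\,\mathrm{adj}(p-L)B_1$. If $n_1(0)\ne0$, we can scale $A$ so that $n_1(0)=n(0)$. A change of variables then gives exactly
\begin{equation}
A_c=b\,(\delta+t_c),\qquad \delta=\frac{n'(0)-n_1'(0)}{n(0)},
\label{eq:shift}
\end{equation}
with $t_c$ as in the theorem. For $\dot x=x^2+y$, $\dot y=-\gamma(y-A)$, one finds $\delta=1/\gamma$, the lag of Ref.~\cite{Marconi20}. Replacing $y$ by $2A-y$ in the first equation gives $\delta=-1/\gamma$. Thus the filtering lag can have either sign, whereas the lag $t_c$ created by the fold is always positive.

Monitoring the response to a constant parameter offset does not mark either event. Such an offset amounts to a shift of time, so the susceptibility of the tracking solution is $\dot x/b$. By (i), it passes through both $t=0$ and $t=t_c$ without a peak or an inflection.

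Reference~\cite{Marconi20} suggested that a delayed CSD may leave no time to react. For the inertial model we can prove this. \emph{If $m>0$ and, after $t_c$, the parameter follows any continuous path with}
\begin{equation}
A(t)\ge A_c-b\,(t-t_c),
\label{eq:reverse}
\end{equation}
\emph{then $x$ diverges in finite time.} Short overshoots of a fold can be safe~\cite{Li,Ritchie}. But once CSD is reached, even an immediate reversal at the full sweep speed fails.

Finally, the sign of the effect extends beyond a single quadratic term. Take $\dot X=LX+BF(x,A)$, where now $x=CX$ and $F$ are vectors. Suppose that $F$ has nonnegative Taylor coefficients, with $F(0,0)=0$ and $\partial_xF(0,0)=0$. Suppose also that $L$ is asymptotically stable and that $G(p)=C(p-L)^{-1}B$ satisfies $0\le G(p)\le G(0)$ entrywise for $p\ge0$. \emph{Then, under a ramp $A\propto e^{\epsilon t}$ of any speed, CSD cannot precede the first static bifurcation.} An example is the network of electrostatically loaded oscillators
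\begin{equation}
m_i\ddot x_i+\gamma_i\dot x_i+\sum_jK_{ij}x_j=\frac{A}{(1-x_i)^2},
\label{eq:net}
\end{equation}
with $m_i,\gamma_i>0$, $K$ symmetric positive definite, and $K_{ij}\le0$ for $i\ne j$.

In conclusion, for the systems (\ref{eq:model}), late CSD requires neither low dissipation nor a fast sweep. It follows from the stability of the branch alone, and one integral of the linear response fixes its size up to constants independent of the dimension. Our statements are deterministic and concern the point at which an eigenvalue vanishes. They do not exclude useful trends before that point, and they do not cover Hopf bifurcations or arbitrary nonlinearities. They do imply that waiting for the recovery rate to reach zero overestimates the safe parameter range, by an amount that can be bounded in advance.

\onecolumngrid
\bigskip
\begin{center}\textbf{Supplementary Material}\end{center}

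In parts A--D we set $b=1$. This is achieved by measuring $X$ in units of $\sqrt b$, which replaces $P$ by $P/\sqrt b$. We write
\[
\psi(p)=\frac{p^{-3/2}}{2\sqrt\pi},\qquad d\Phi=P\psi\,dp,\qquad \int_0^\infty(1-e^{-sp})\,\psi\,dp=\sqrt s .
\]
The letter $M$ denotes constants independent of $\epsilon$.

\medskip
\noindent\textbf{A. Consequences of stability.}
By (S), $d+kn$ has no zero in $\mathrm{Re}\,p>0$ for any $k>0$. Letting $k\to0$ and $k\to\infty$, Hurwitz's theorem shows that neither $d$ nor $n$ has a zero there. Hence $P$ is analytic in the right half-plane and omits $(-\infty,0]$, so the principal root $\sqrt P$ maps that half-plane into itself. The Schwarz--Pick lemma gives $|P'(p)|\le2P(p)/p$ for $p>0$. Therefore
\begin{equation}
P(p)>0\quad\text{and}\quad P(p)/p^2\ \text{is nonincreasing}\qquad(p>0).
\label{eq:pick}
\end{equation}
Moreover $P=O(p)$ at $0$, so $\Phi$ is finite and increasing, and Eq.~(\ref{eq:T}) has a unique root.

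Let $V(p)=\mathrm{adj}(p-L)B/n(p)$ and $v=V(0)$. The function $V$ is rational, has no pole on $[0,\infty)$, and satisfies
\begin{equation}
CV=1,\qquad [p-J(x)]V(p)=[P(p)-2x]B .
\label{eq:V}
\end{equation}
Since $\mathrm{adj}(-L)\neq0$, the kernel of $L$ is spanned by $v$. The row $\ell=C\,\mathrm{adj}(-L)$ satisfies $\ell L=0$ and $\ell B=n(0)\ne0$. Multiplying Eq.~(\ref{eq:model}) by $\ell$ shows that the equilibria are $X=\pm\sqrt{-A}\,v$.

\medskip
\noindent\textbf{B. The smooth ramp.}
For $A_\epsilon=(e^{\epsilon t}-1)/\epsilon$, the initial equilibrium is $x_0v$ with $x_0=-\epsilon^{-1/2}$. We seek $X_\epsilon=x_0v+O(e^{\epsilon t})$ as $t\to-\infty$.

There is at most one such solution. Indeed, (S) gives $\|e^{sJ(x_0)}\|=O(e^{\epsilon s/2})$ as $s\to+\infty$. For the difference $W$ of two solutions, variation of constants bounds $\sup_{s\le t}e^{-\epsilon s}|W(s)|$ by $O(e^{\epsilon t})$ times itself, so $W=0$.

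By Eq.~(\ref{eq:V}), the series $X_\epsilon=x_0v+\sum_{j\ge1}c_jV(j\epsilon)e^{j\epsilon t}$ solves Eq.~(\ref{eq:model}) if
\begin{equation}
\big[P(j\epsilon)+2\epsilon^{-1/2}\big]c_j=\frac{\delta_{j1}}{\epsilon}+\sum_{i=1}^{j-1}c_ic_{j-i}.
\label{eq:rec}
\end{equation}
Let $a_j$ solve this recursion with $P=0$. Then $\sum a_j\zeta^j=\epsilon^{-1/2}(1-\sqrt{1-\zeta})$, so that
\[
a_j=\frac{\epsilon^{-1/2}g_j}{2j-1},\qquad g_j=4^{-j}\binom{2j}{j}\sim\frac1{\sqrt{\pi j}},\qquad\sum_ja_j=-x_0 .
\]
In particular, $a_j/[\epsilon\psi(j\epsilon)]$ depends only on $j$ and tends to $1$.

Put $c_j=a_jq_j$ and $h_j=\sqrt\epsilon\,P(j\epsilon)/2>0$. Equation~(\ref{eq:rec}) becomes
\begin{equation}
q_1=\frac1{1+h_1},\qquad q_j=\frac{1}{1+h_j}\sum_{i=1}^{j-1}\pi_{ij}\,q_iq_{j-i}\quad(j\ge2),\qquad\pi_{ij}=\frac{\sqrt\epsilon\,a_ia_{j-i}}{2a_j},
\label{eq:q}
\end{equation}
where $\sum_i\pi_{ij}=1$. By induction, $0<q_j\le1$, and $q_j$ decreases when $P$ is increased. The series therefore converges for $t<0$. Summing Eq.~(\ref{eq:rec}) as well, we obtain, with $x_\epsilon=CX_\epsilon$,
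\begin{equation}
X_\epsilon=\sum_ja_j\big[q_jV(j\epsilon)e^{j\epsilon t}-v\big],\qquad x_\epsilon^2+A_\epsilon=\sum_jP(j\epsilon)\,a_jq_je^{j\epsilon t}.
\label{eq:sums}
\end{equation}

We also need a lower bound on $q_j$. Define $H_1=h_1$ and $H_j=h_j+\sum_i\pi_{ij}(H_i+H_{j-i})$. Jensen's inequality and $(1+h)^{-1}\ge e^{-h}$ give $q_j\ge e^{-H_j}$ by induction. Since $a_jH_j=a_jh_j+\sqrt\epsilon\sum_ia_iH_ia_{j-i}$, the generating function of $a_jH_j$ equals that of $a_jh_j$ divided by $\sqrt{1-\zeta}$. Hence
\[
a_jH_j=\sum_{i=1}^ja_ih_i\,g_{j-i}.
\]
For $j\epsilon$ in a bounded interval, the summand is at most $M\epsilon\,i^{-1/2}(j-i+1)^{-1/2}$. It follows that $H_j\le M(j\epsilon)^{3/2}$ there. By dominated convergence of the Riemann sums, as $\epsilon\to0$ with $j\epsilon\to p>0$,
\begin{equation}
H_j\to H(p)=\frac1{\psi(p)}\int_0^p\frac{d\Phi(u)}{2\sqrt{\pi(p-u)}}=p\int_0^p\frac{d\Phi(u)}{\sqrt{1-u/p}}.
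\label{eq:H}
\end{equation}

\medskip
\noindent\textbf{C. The linear ramp: proof of (i) and (iii).}
The step functions $p\mapsto q_{\lceil p/\epsilon\rceil}$ are bounded by $1$. Every sequence $\epsilon\to0$ thus has a subsequence along which they converge weak-$*$ in $L^\infty(0,\infty)$ to some $q$, and
\begin{equation}
e^{-H(p)}\le q(p)\le1 .
\label{eq:qH}
\end{equation}
Fix $t<0$. For $0<\eta<1$, the terms with $j\epsilon\le\eta$ contribute at most $M\sqrt\eta$ to each sum in Eq.~(\ref{eq:sums}), because $1-q_j$, $V(j\epsilon)-v$, $e^{j\epsilon t}-1$ and $P(j\epsilon)$ are all $O(j\epsilon)$. In the remaining terms, $q_j$ multiplies step functions that converge in $L^1(\eta,\infty)$. The sums therefore converge, with bounds locally uniform in $t<0$, and we obtain
\begin{equation}
X(t)=\int_0^\infty\big[qVe^{pt}-v\big]\psi\,dp,\qquad x^2+t=\int_0^\infty qe^{pt}\,d\Phi .
\label{eq:lim}
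\end{equation}
Passing to the limit in the integral form of Eq.~(\ref{eq:model}) shows that $X$ solves it with $A=t$. Applying $C$ gives Eq.~(\ref{eq:rep}).

The limit does not depend on the subsequence. The function $D=(1-q)\psi$ is bounded, by Eq.~(\ref{eq:qH}) and $H=O(p^{3/2})$ at $0$. With $s=-t$ and a hat denoting the Laplace transform, $x=-\sqrt s-\hat D(s)$. The second identity in Eq.~(\ref{eq:lim}) says that $2\sqrt s\,\hat D+\hat D^2$ is the transform of $P(\psi-D)$. Hence
\[
D=R*\big[P(\psi-D)-D*D\big],\qquad R(p)=\frac{1}{2\sqrt{\pi p}} .
\]
Take two bounded solutions on $[0,r]$ and use the sup norm with weight $e^{-\lambda p}$. Their difference is at most $M\lambda^{-1/2}$ times itself, with $M$ independent of $\lambda\ge0$, so it vanishes. Thus $q$ is unique and the whole family $X_\epsilon$ converges.

Let $t_e\ge0$ be the supremum of the $t$ for which $\int_1^\infty qe^{pt}\psi\,dp$ is finite. By analyticity, Eqs.~(\ref{eq:model}), (\ref{eq:rep}) and (\ref{eq:lim}) hold for all $t<t_e$. By continuous dependence, $X_\epsilon\to X$ on that whole interval. Differentiating Eq.~(\ref{eq:rep}) shows that every derivative of $x$ is positive.

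We claim that $x\to+\infty$ as $t\uparrow t_e$. If $t_e=\infty$, this follows because $x$ is increasing and convex. Suppose that $t_e<\infty$ and that $x$ stays bounded. Then $X$ obeys a linear equation with bounded forcing, so it has a limit at $t_e$ and continues analytically past $t_e$. This contradicts Landau's theorem, which states that the Laplace transform of a nonnegative function is singular at the real point of its abscissa of convergence~\cite{Widder}.

The second identity in Eq.~(\ref{eq:lim}) gives $x^2+t>0$, so $D\not\equiv0$. Consequently $x(0^-)=-\int D\,dp<0$. It follows that $t_e>0$ and that $x$ has exactly one zero, $t_c\in(0,t_e)$. This proves (i).

If $P_1\le P_2$, the ordering in Eq.~(\ref{eq:q}) passes to the limit. The first system then has the larger $q$, and Eq.~(\ref{eq:rep}) gives $x_1(t)\ge x_2(t)$ wherever the first solution exists. This proves (iii).

\medskip
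\noindent\textbf{D. Size of the delay: proof of (ii) and Eq.~(\ref{eq:sqrt}).}
Let $\tilde q=qe^{pt_c}$. At $t=t_c$, Eq.~(\ref{eq:lim}) gives
\begin{equation}
\int_0^\infty(\tilde q-1)\,\psi\,dp=0,\qquad t_c=\int_0^\infty\tilde q\,d\Phi .
\label{eq:rules}
\end{equation}

\emph{Upper bound.} Fix $r>0$. In the first identity, use $\tilde q-1\ge pt_c-H$ for $p<r$ and $\tilde q-1\ge-1$ for $p>r$. The three integrals needed are
\[
\int_0^rp\psi\,dp=\sqrt{\frac r\pi},\qquad\int_r^\infty\psi\,dp=\frac1{\sqrt{\pi r}},\qquad\int_0^rH\psi\,dp=\int_0^r\sqrt{\frac{r-u}{\pi}}\,d\Phi(u).
\]
They yield
\begin{equation}
t_c\le\frac1r+\int_0^r\sqrt{1-u/r}\;d\Phi(u)\le\frac1r+\Phi(r).
\label{eq:up}
\end{equation}
Choose $r=(16/3\pi)^{2/3}/T$, which exceeds $1/T$. The function $u^{1/2}[\mathbf 1_{u<1/T}-\sqrt{1-u/r}]$ on $(0,r)$ has integral $\frac23T^{-3/2}-\frac\pi8r^{3/2}=0$, and it changes sign once, from positive to negative. Its integral against the nonincreasing function $P(u)/u^2$ is therefore nonnegative. This means that the integral in Eq.~(\ref{eq:up}) is at most $\Phi(1/T)=T$. Hence $t_c\le[1+(3\pi/16)^{2/3}]\,T<1.71\,T$.

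\emph{Lower bound.} In Eq.~(\ref{eq:H}), $d\Phi$ is proportional to $(P/u^2)\,u^{1/2}du$. The factor $P/u^2$ is nonincreasing and $(1-u/p)^{-1/2}$ is increasing. Chebyshev's integral inequality for the measure $u^{1/2}du$ gives
\[
H(p)\le p\,\Phi(p)\,\frac{\int_0^1\xi^{1/2}(1-\xi)^{-1/2}d\xi}{\int_0^1\xi^{1/2}d\xi}=\frac{3\pi}4\,p\,\Phi(p).
\]
Since $\tilde q\ge e^{-H}$, the second identity in Eq.~(\ref{eq:rules}) gives, for every $r>0$,
\begin{equation}
t_c\ge\int_0^re^{-3\pi p\Phi(p)/4}\,d\Phi(p)\ge\Phi(r)\,e^{-3\pi r\Phi(r)/4}.
\label{eq:low}
\end{equation}
By Eq.~(\ref{eq:pick}), $\Phi(p)/p^{3/2}$ is nonincreasing. For $p\le1/T$, the variable $\xi=\Phi(p)/T$ therefore satisfies $\xi\ge(pT)^{3/2}$, so $p\Phi(p)\le\xi^{5/3}$. Taking $r=1/T$,
\[
\frac{t_c}T\ge\int_0^1e^{-3\pi\xi^{5/3}/4}\,d\xi\ge\sum_{k=0}^7\frac{(-3\pi/4)^k}{k!\,(1+5k/3)}=0.511\ldots>\frac12 .
\]

\emph{Nondecreasing $P$.} Take $r=1/t_c$. Using $P\ge P(r)$ on $(r,\infty)$ and both identities (\ref{eq:rules}),
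\[
t_c-\Phi(r)\ge P(r)\int_r^\infty\psi\,dp-\int_0^r[P(r)-P(p)]\,(\tilde q-1)\,\psi\,dp .
\]
For $\xi=p/r\le1$, Eq.~(\ref{eq:pick}) gives $0\le P(r)-P(p)\le P(r)(1-\xi^2)$, while $\tilde q-1\le e^\xi-1\le\xi+\xi^2$. Hence
\[
t_c-\Phi(1/t_c)\ge\frac{P(r)}{2\sqrt{\pi r}}\Big(2-\frac85-\frac8{21}\Big)>0 .
\]
The function $t-\Phi(1/t)$ is increasing and vanishes at $T$, so $t_c>T$.

\emph{Slow variable.} We now restore $b$. The Jacobian of the model (\ref{eq:slow}) has negative trace and determinant $-2\gamma x>0$ for $x<0$, so (S) holds. Its $P$ is increasing. With $\tau=\frac\kappa2\sqrt{\pi/(b\gamma)}$,
\[
\frac{\Phi(\lambda/\tau)}\tau=\sqrt{\frac{\lambda}{\pi b\tau^3}}+\frac2\pi\arctan\sqrt{\frac\lambda{\gamma\tau}} .
\]
The window stated in the text means $b\tau^3\to\infty$ and $\gamma\tau\to0$. In this limit the ratio tends to $1$ for every fixed $\lambda>0$, so $T/\tau\to1$. Equations (\ref{eq:up}) and (\ref{eq:low}) with $r=\lambda/\tau$ give $\limsup t_c/\tau\le1+1/\lambda$ and $\liminf t_c/\tau\ge e^{-3\pi\lambda/4}$. Letting $\lambda\to\infty$ in the first and $\lambda\to0$ in the second proves Eq.~(\ref{eq:sqrt}). It also shows that the bound $t_c>T$ is optimal.

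\medskip
\noindent\textbf{E. Attraction to the tracking solution.}
Suppose that a system covered by the theorem has the form
\[
m\ddot x+\gamma\dot x+\alpha x+\mu\cdot Y=x^2+bt,\qquad\dot Y=QY+\beta x,
\]
with $m\ge0$, $\gamma>0$ and $Q$ asymptotically stable. Let $(w,\chi)$ be the deviation of another solution $(x,Y)$ from the tracking one. Evaluate $k(t)=\alpha-2x(t)$ on the tracking solution, so that $\dot k<0$ and $k\to\infty$ as $t\to-\infty$. Choose $\sigma>0$ with $\sigma m\le\gamma/2$, and $S>0$ with $Q^{\mathsf T}S+SQ=-I$. The function
\[
E=\tfrac m2\dot w^2+\tfrac k2w^2+\sigma\big(mw\dot w+\tfrac\gamma2w^2\big)+\Lambda\chi^{\mathsf T}S\chi
\]
satisfies
\[
\dot E=-(\gamma-\sigma m)\dot w^2-\big(\sigma k-\tfrac{\dot k}2\big)w^2-\Lambda|\chi|^2+(\dot w+\sigma w)(w^2-\mu\cdot\chi)+2\Lambda w\,\chi^{\mathsf T}S\beta .
\]
Take $\Lambda$ large, and then $t_1$ sufficiently negative. For $t\le t_1$ we have $E\ge\frac m4\dot w^2+w^2+\Lambda\chi^{\mathsf T}S\chi$. If also $|w|\le1$, Young's inequality gives
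\[
\dot E\le-\tfrac\gamma4\dot w^2-\tfrac\sigma2kw^2-\tfrac\Lambda2|\chi|^2\le-\nu E
\]
for some $\nu>0$. Thus $E(t_0)<1$ implies $E(t_1)\le e^{-\nu(t_1-t_0)}$.

By Eq.~(\ref{eq:lim}), the tracking solution differs from the static branch by $O(|t|^{-1/2})$ as $t\to-\infty$, while $k=O(|t|^{1/2})$. A start at rest at time $t_0$ therefore has $E(t_0)\to0$ as $t_0\to-\infty$. Continuous dependence after $t_1$, together with $\dot x(t_c)>0$, shows that its first CSD time differs from $t_c$ by $O(e^{-\nu|t_0|/2})$.

\medskip
\noindent\textbf{F. Proof of Eq.~(\ref{eq:shift}).}
The range of $L$ is the kernel of $\ell$, and $\ell B_1=\ell B$. Since $Cv=1$, there is a $w_1$ with $Lw_1=B_1-B$ and $Cw_1=0$. Then $n_1(p)-n(p)=p\,C\,\mathrm{adj}(p-L)w_1$, which gives $\delta=-\ell w_1/\ell B$. Hence there is a $w_2$ with $Lw_2=w_1+\delta B$ and $Cw_2=0$. The variable $Z=X+Aw_1+bw_2$ satisfies $CZ=x$ and
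\[
\dot Z=LZ+B\,[x^2+b(t-\delta)].
\]
This is Eq.~(\ref{eq:model}) delayed by $\delta$, with the same Jacobian.

\medskip
\noindent\textbf{G. Reversal of the sweep.}
Let $x$ be the tracking solution of Eq.~(\ref{eq:inertial}), and let $\tilde x$ be its continuation after $t_c$ under a path obeying Eq.~(\ref{eq:reverse}). For $t\ge t_c$, put $s=2t_c-t$ and $z(t)=-x(s)\ge0$. This mirror image satisfies $m\ddot z+\gamma\dot z=z^2+bs-2m\ddot x(s)$. Since $A(t)\ge bs$, the difference $w=\tilde x-z$ obeys
\[
m\ddot w+\gamma\dot w\ge w\,(w+2z)+2m\ddot x(s),\qquad w(t_c)=\dot w(t_c)=0 .
\]
By (i), $\ddot x>0$, so $w>0$ just after $t_c$. As long as $w>0$, the quantity $e^{\gamma t/m}\dot w$ increases. Thus $w$ and $\dot w$ stay positive, and $m\ddot w+\gamma\dot w\ge w^2$.

Integrating twice gives $w(t+h)\ge w(t)+ch^2w(t)^2$ for $0<h\le1$, with $c=e^{-\gamma/m}/(2m)$. So $w$ is unbounded. Once $cw\ge1$, it doubles within a time $(cw)^{-1/2}$. These times have a finite sum, and $\tilde x\ge w$ diverges in finite time.

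\medskip
\noindent\textbf{H. General positive nonlinearities.}
Let $x_*(A)$ be the static branch issuing from the origin. For $0\le A<A_*$, assume that it has a nonsingular Jacobian and lies inside the domain of convergence of $F$. Under the ramp $A\propto e^{\epsilon t}$, we follow the solution that leaves the origin as $t\to-\infty$.

Insert $x=\sum_{j\ge1}c_jA^j$. The coefficient of $A^j$ in $F(x,A)$ is a polynomial $F_j(c_1,\dots,c_{j-1})$ with nonnegative coefficients, and
\[
X=\sum_j(j\epsilon-L)^{-1}BF_jA^j,\qquad c_j=G(j\epsilon)\,F_j(c_1,\dots,c_{j-1}).
\]
The Taylor coefficients $c_j^*$ of $x_*$ obey the same recursion with $G(0)$ in place of $G(j\epsilon)$. By induction, as in Cauchy's method of majorants, $0\le c_j\le c_j^*$.

A power series with nonnegative coefficients is singular at the positive point of its circle of convergence (Pringsheim's theorem). Since $x_*$ is analytic on $[0,A_*)$, the static series converges there. The dynamic series therefore converges too, and $0\le x\le x_*(A)$.

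For $p\ge0$, the Jacobian $J$ satisfies $\det(p-J)=\det(p-L)\det[I-G(p)\partial_xF]$. The nonnegative matrix $G(0)\partial_xF(x_*,A)$ vanishes at $A=0$ and never has the eigenvalue $1$ for $A<A_*$. By continuity and the Perron--Frobenius theorem, its spectral radius stays below $1$. It dominates the nonnegative matrix $G(p)\partial_xF(x,A)$ entrywise. Hence $J$ has no real eigenvalue $p\ge0$ along the trajectory while $A<A_*$.

For Eq.~(\ref{eq:net}), $G(p)=[K+\mathrm{diag}(m_ip^2+\gamma_ip)]^{-1}$ is the inverse of a nonsingular M-matrix. It is therefore nonnegative, and it is nonincreasing because $G'=-G\,\mathrm{diag}(2m_ip+\gamma_i)\,G$.

\end{document}
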